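# A short proof of the classification of invariant measures on stationary Bratteli diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezuglyi, Kwiatkowski, Medynets and Solomyak proved that the finite tail-invariant measures on a stationary Bratteli diagram correspond to the vectors in the core of its matrix, and that the ergodic probability measures correspond to the distinguished classes. We give a short proof built on one inequality. From the theory of nonnegative matrices it uses only the existence of Perron eigenvectors for a primitive matrix. The Frobenius–Victory theorem and the description of the core, which the original proof quotes, come out as consequences. We also recover the classification of infinite measures.

## 1. The theorem and its known proofs

### Setting

Let $A$ be a nonnegative integer $N\times N$ matrix with no zero row or column, and let $h$ be a row vector of $N$ positive integers. The stationary Bratteli diagram has a root and vertices $(n,i)$, with $n\ge0$ and $1\le i\le N$. There are $h(i)$ edges from the root to $(0,i)$, and $A_{ij}$ edges from $(n,i)$ to $(n+1,j)$. In the notation of [1], $A=F^T$ and our level $n$ is level $n+1$.

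Let $X$ be the space of infinite paths from the root, and let $[e]$ be the cylinder of paths beginning with the finite path $e$. If $e$ and $e'$ end at the same vertex, the *swap* $ex\mapsto e'x$ maps $[e]$ onto $[e']$. The swaps generate tail equivalence. A Borel set or measure is *invariant* if all swaps preserve it. A nonzero invariant measure is *ergodic* if every invariant Borel set is null or conull.

The *classes* of $A$ are the strongly connected components of the graph with an edge from $i$ to $j$ whenever $A_{ij}>0$. Write $i\to\alpha$ or $\beta\to\alpha$ if a path, possibly of length zero, leads from the vertex $i$ or the class $\beta$ to the class $\alpha$. This partially orders the classes. Hence every nonempty family of classes has a *last* member, meaning one that leads to no other member.

Let $A_\alpha$ be the diagonal block of the class $\alpha$ and let $\lambda_\alpha$ be its spectral radius. As in [1], we assume:

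> Every block $A_\alpha$ is primitive or zero.

This can always be arranged by telescoping, which replaces $A$ by a power.

A class $\alpha$ is *distinguished* if $\lambda_\alpha>\lambda_\beta$ for every other class $\beta\to\alpha$. This forces $A_\alpha\ne0$, since $A$ has no zero column. Let $X_\alpha$ be the invariant set of paths that eventually stay in $\alpha$, and put
$$\operatorname{core}(A)=\bigcap_{k\ge1}A^k\,\mathbb R^N_+ .$$

We use the following part of Perron's theorem [2, Theorem 1.1].

> A primitive matrix has positive spectral radius, and has strictly positive left and right eigenvectors for that eigenvalue.

For $A_\alpha\neq0$, call these eigenvectors $u_\alpha$ (a row) and $v_\alpha$ (a column). We pad $u_\alpha$, $v_\alpha$ and $A_\alpha$ with zeros to size $N$. Inequalities between vectors or matrices are entrywise.

Since $Av_\alpha\ge A_\alpha v_\alpha=\lambda_\alpha v_\alpha$, there is an increasing limit
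$$\xi_\alpha=\lim_{k\to\infty}(A/\lambda_\alpha)^k\,v_\alpha\ \in[0,\infty]^N. \tag{1}$$
It is immediate from (1) that
$$\xi_\alpha(i)>0\iff i\to\alpha, \tag{2}$$
and that $A\xi_\alpha=\lambda_\alpha\xi_\alpha$ if $\xi_\alpha$ is finite.

**Theorem A** ([1, Theorem 3.8, Remark 3.9 and Lemma 4.1]).

1. The vectors $\xi_\alpha$, for $\alpha$ distinguished, are finite and linearly independent, and they generate the cone $\operatorname{core}(A)$. In particular they span its extreme rays.
2. The rule
$$\mu\longmapsto \big(\mu\{\text{paths through }(0,i)\}/h(i)\big)_{i=1}^N$$
is an affine bijection from the finite invariant measures onto $\operatorname{core}(A)$. It maps the probability measures onto $\{x\in\operatorname{core}(A):hx=1\}$.
3. The measure $\mu_\alpha$ corresponding to $\xi_\alpha$ gives mass $\lambda_\alpha^{-n}\xi_\alpha(i)$ to each cylinder ending at $(n,i)$, and is carried by $X_\alpha$. The ergodic invariant probability measures are exactly the measures $\mu_\alpha/(h\xi_\alpha)$, one for each distinguished class.

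In [1] tail equivalence is also assumed to be aperiodic. We do not need this.

### Previous proofs

I know of two routes to the theorem. (For an earlier related result of Handelman, see [1, Remark 3.9].)

*Through the geometry of the core.* The proof in [1] quotes two structure theorems for reducible matrices. One is the Frobenius–Victory classification of nonnegative eigenvectors [3, 4]. The other is the description of the core due to Pullman [5] and Tam and Schneider [6]. It then shows that a core vector has only one backward orbit, and quotes the identification of ergodic measures with extreme points. To locate $\mu_\alpha$ on $X_\alpha$, it also quotes the asymptotics of the entries of $A^n$.

The most elementary account of the core that I know is by Butkovič, Schneider, Sergeev and Tam [7]. Following Pullman, one shows that the core has finitely many extreme rays and that $A$ permutes them. One then analyses the eigenvectors of the powers of $A$ using Frobenius–Victory. The treatment of substitutions by Bédaride, Hilion and Lustig [8] leads to the same cone of eigenvectors.

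*Through extension of measures.* One starts from the unique ergodicity of a simple subdiagram. One extends its measure to a possibly infinite measure on the tail saturation, and then decides whether the extension is finite. This appears in [1, §4]. It is developed for nonstationary diagrams of finite rank in [9] and by Fisher and Talet [10].

### What is new

The contribution is the proof, and specifically Lemma 2. Its inequality (3) shows directly that every nonzero finite invariant measure dominates a positive multiple of some $\mu_\alpha$. Subtracting such multiples then classifies all finite invariant measures.

Compared with the first route, this removes both structure theorems, the backward-orbit lemma, all extreme-point theory, and the asymptotics of $A^n$. Compared with the second, it removes the separate treatment of the primitive case and the construction and uniqueness of extended measures. We use neither the convergence of $(A_\alpha/\lambda_\alpha)^n$ nor the uniqueness of the Perron vector.

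Several ingredients are old. Lemma 1 is the classical geometric-series computation of a distinguished eigenvector (compare [4, 11]). The limit (1) is a vector form of the measure extension in [1, §4]. Subtracting the largest possible multiple is a familiar device in Perron–Frobenius theory and potential theory. The word "tower" is taken from [8].

Sections 2 and 3 contain the whole proof of Theorem A. Section 4 is a supplement on infinite measures.

## 2. Towers

**Lemma 1.** *Let $A_\alpha\ne0$. Then $\xi_\alpha$ is finite if and only if $\alpha$ is distinguished.*

*Proof.* Put $M=A/\lambda_\alpha$ and $U=\{i\notin\alpha: i\to\alpha\}$. The space of vectors supported on $U$ is $M$-invariant and contains $w=Mv_\alpha-v_\alpha$. On this space $M$ is block triangular, with diagonal blocks $A_\beta/\lambda_\alpha$ for $\beta\subset U$. If $\alpha$ is distinguished, these blocks have spectral radius less than $1$, so $\xi_\alpha=v_\alpha+\sum_{k\ge0}M^kw$ is finite.

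Conversely, let $\xi_\alpha$ be finite, and let $\beta\subset U$ be a class with $\lambda_\beta>0$. By (2), some edge leaves $\beta$ for a vertex where $\xi_\alpha$ is positive. Hence
$$\lambda_\alpha\,u_\beta\xi_\alpha=u_\beta A\xi_\alpha>u_\beta A_\beta\xi_\alpha=\lambda_\beta\,u_\beta\xi_\alpha ,$$
so $\lambda_\alpha>\lambda_\beta$. ∎

A *tower* is a sequence $p=(p_n)_{n\ge0}$ in $\mathbb R^N_+$ with $p_n=Ap_{n+1}$ for all $n$. Each distinguished class gives a tower
$$t^\alpha=(\lambda_\alpha^{-n}\xi_\alpha)_{n\ge0}.$$

**Lemma 2.** *If $p$ is a nonzero tower, then $p\ge c\,t^\alpha$ for some distinguished $\alpha$ and some $c>0$.*

*Proof.* Among the classes on which some $p_n$ is nonzero, choose a last one, $\alpha$. Every edge leaving $\alpha$ ends at a vertex where all the $p_n$ vanish. Thus $p_n=A_\alpha p_{n+1}$ on $\alpha$, and in particular $A_\alpha\ne0$.

Write $\lambda,u,v$ for $\lambda_\alpha,u_\alpha,v_\alpha$. Then $up_n=\lambda\,up_{n+1}$, so $up_n=a\lambda^{-n}$ with $a>0$. By primitivity there are $m\geq1$ and $\varepsilon>0$ with $A^m\ge\varepsilon\,vu$. For all $n,k\ge0$ we therefore have
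$$p_n=A^kA^m\,p_{n+k+m}\ \ge\ \varepsilon\,(A^kv)\,(u\,p_{n+k+m})=c\,\lambda^{-n}(A/\lambda)^kv, \tag{3}$$
where $c=\varepsilon a\lambda^{-m}$. Letting $k\to\infty$ gives $p_n\ge c\lambda^{-n}\xi_\alpha$. In particular $\xi_\alpha$ is finite, so $\alpha$ is distinguished by Lemma 1. ∎

**Proposition 3.** *Every tower has the form $p=\sum_\alpha c_\alpha t^\alpha$, with $\alpha$ distinguished and $c_\alpha\ge0$. The vectors $\xi_\alpha$ of the distinguished classes are linearly independent, so $p_0$ determines the coefficients.*

*Proof.* Go through the distinguished classes one at a time. At each step, subtract from the current tower the largest multiple of $t^\alpha$ that leaves all entries nonnegative. Later steps only decrease entries, so the final remainder is a tower that dominates no positive multiple of any $t^\alpha$. By Lemma 2 it is zero.

Suppose that $\sum b_\beta\xi_\beta=0$ is a nontrivial relation. Choose a last class $\alpha$ among those with $b_\alpha\ne0$. By (2), exactly one term is nonzero at a vertex of $\alpha$, a contradiction. ∎

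## 3. Proof of Theorem A

**Finite invariant measures are towers.** A finite invariant measure gives the same mass $p_n(i)$ to all cylinders ending at $(n,i)$. Splitting a cylinder according to its next edge gives $p_n=Ap_{n+1}$.

Conversely, a tower assigns consistent masses to cylinders, so it defines a unique Borel measure by Kolmogorov's extension theorem. This measure is invariant, because a swap sends each $[ef]$ to the cylinder $[e'f]$ of equal mass. Its total mass is $hp_0$, and the rule in part 2 sends it to $p_0$.

**The vectors $p_0$ form the core.** For a tower, $p_0=A^kp_k$ for all $k$, so $p_0\in\operatorname{core}(A)$.

Conversely, suppose that $x=A^ky_k$ with $y_k\ge0$ for every $k$. The column sums of $A$ are at least $1$, so $\|A^{k-n}y_k\|_1\le\|x\|_1$ for $k\ge n$. Along a diagonal subsequence of $k$, the limit $p_n=\lim A^{k-n}y_k$ exists for every $n$. These limits form a tower with $p_0=x$.

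Proposition 3 now gives parts 1 and 2 and the cylinder formula in part 3. It also shows that every finite invariant measure is uniquely of the form $\sum c_\alpha\mu_\alpha$ with $c_\alpha\ge0$.

**Ergodicity.** Let $E$ be an invariant Borel set. The restrictions $\mu_\alpha|_E$ and $\mu_\alpha|_{X\setminus E}$ are invariant measures with sum $\mu_\alpha$. Uniqueness of the expansion forces $\mu_\alpha|_E=c\mu_\alpha$. If $c=0$ then $E$ is null, and otherwise $X\setminus E$ is null. So $\mu_\alpha$ is ergodic.

For $n\geq1$, the paths lying in $\alpha$ at all levels $0,\dots,n$ have $\mu_\alpha$-mass
$$\lambda_\alpha^{-n}\,hA_\alpha^n\,\xi_\alpha\ \ge\ \lambda_\alpha^{-n}\,hA_\alpha^n\,v_\alpha=hv_\alpha>0 .$$
Letting $n\to\infty$ gives $\mu_\alpha(X_\alpha)>0$. By ergodicity, $X_\alpha$ carries $\mu_\alpha$. The sets $X_\alpha$ are disjoint and invariant, so a combination $\sum c_\alpha\mu_\alpha$ with at least two nonzero coefficients is not ergodic. ∎

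**Remark.** A nonnegative eigenvector $x$ of $A$ has an eigenvalue $\theta>0$, since $A$ has no zero column. So $x$ lies in the core. By part 1, it is a nonnegative combination of the $\xi_\beta$ with $\beta$ distinguished and $\lambda_\beta=\theta$. This is the Frobenius–Victory theorem for $A$.

If moreover $\theta=\lambda_\alpha$ with $\alpha$ distinguished, and $x$ is supported on $\{i:i\to\alpha\}$, then only $\beta=\alpha$ can occur. Thus $\xi_\alpha$ is, up to scaling, the "distinguished eigenvector" of [1].

## 4. Supplement: infinite measures

Proposition 3 and Lemma 1 also yield the second classification in [1]. Here we follow the extension idea of [1, §4]. Call an invariant measure *admissible* if it is positive and finite on some open set.

**Theorem B** ([1, Lemma 4.2 and Theorem 4.3]). *Up to scaling, there is exactly one ergodic admissible measure $\nu_\alpha$ carried by $X_\alpha$ for each class with $A_\alpha\ne0$, and there are no other ergodic admissible measures. Each $\nu_\alpha$ is $\sigma$-finite. It is infinite exactly when $\alpha$ is not distinguished, and has atoms exactly when $A_\alpha=[1]$.*

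Classes with $A_\alpha=0$ have $X_\alpha=\emptyset$. They are tacitly excluded in [1, Theorem 4.3].

*Proof.* A path that leaves a class never returns to it. So the sets $X_\alpha$ form a finite partition of $X$, and every ergodic measure is carried by one of them.

Fix $\alpha$ with $A_\alpha\ne0$, and write $\lambda,v$ for $\lambda_\alpha,v_\alpha$. Call $[e]$ an *$\alpha$-cylinder* if $e$ ends in $\alpha$. Any two $\alpha$-cylinders are nested or disjoint, and their traces form a countable base of $X_\alpha$. A measure that is carried by $X_\alpha$ and finite on $\alpha$-cylinders is therefore determined by its values on them.

*Existence.* Consider the finite paths $e$ that visit $\alpha$ for the first time at their endpoint $(n,i)$. Their cylinders are disjoint. Put mass $\lambda^{-n}v(i)$ on each such $[e]$. Distribute it by continuing the path inside $\alpha$ as a Markov chain, in which each edge from $j$ to $l$ has probability $v(l)/(\lambda v(j))$.

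The sum $\nu_\alpha$ of these measures is $\sigma$-finite and is carried by $X_\alpha$. It satisfies
$$\nu_\alpha[e]=\lambda^{-n}v(i)\quad\text{whenever $e$ ends at $(n,i)$ with $i\in\alpha$.} \tag{4}$$
A swap preserves $X_\alpha$ and sends each $\alpha$-cylinder $[ef]$ to an $\alpha$-cylinder $[e'f]$ of equal mass. Hence $\nu_\alpha$ is invariant, and it is admissible by (4).

*Total mass and atoms.* The sets of paths in $X_\alpha$ that lie in $\alpha$ at level $k$ increase to $X_\alpha$. By (4) they have mass $h(A/\lambda)^kv$. Thus $\nu_\alpha(X)=h\xi_\alpha$, and by Lemma 1 this is finite exactly when $\alpha$ is distinguished. Also by (4), there are atoms exactly when $\lambda=1$. For a primitive integer block this means $A_\alpha=[1]$.

*Uniqueness.* Let $\mu$ be admissible and carried by $X_\alpha$. The masses $p_n(i)\in[0,\infty]$, $i\in\alpha$, of its $\alpha$-cylinders satisfy $p_n=A_\alpha p_{n+1}$. By admissibility, at least one of them is positive and finite. All large powers of the block $A_\alpha$ are strictly positive, so $p_n$ is finite for all large $n$, and hence for all $n$. Proposition 3, applied to this block alone, gives $p_n=c\lambda^{-n}v$ with $c>0$. So $\mu=c\,\nu_\alpha$.

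*Ergodicity.* If $E$ is invariant and $\nu_\alpha(E)>0$, then $\nu_\alpha|_E$ is positive and finite on some $\alpha$-cylinder. By uniqueness it is a positive multiple of $\nu_\alpha$, so $X\setminus E$ is null. ∎

## References

1. S. Bezuglyi, J. Kwiatkowski, K. Medynets, B. Solomyak, *Invariant measures on stationary Bratteli diagrams*, Ergodic Theory Dynam. Systems 30 (2010), 973–1007. Numbering follows arXiv:0812.1088.
2. E. Seneta, *Non-negative Matrices and Markov Chains*, 2nd ed., Springer, 1981.
3. H. D. Victory, Jr., *On nonnegative solutions of matrix equations*, SIAM J. Algebraic Discrete Methods 6 (1985), 406–412.
4. H. Schneider, *The influence of the marked reduced graph of a nonnegative matrix on the Jordan form and on related properties: a survey*, Linear Algebra Appl. 84 (1986), 161–189.
5. N. J. Pullman, *A geometric approach to the theory of nonnegative matrices*, Linear Algebra Appl. 4 (1971), 297–312.
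6. B.-S. Tam, H. Schneider, *On the core of a cone-preserving map*, Trans. Amer. Math. Soc. 343 (1994), 479–524.
7. P. Butkovič, H. Schneider, S. Sergeev, B.-S. Tam, *Two cores of a nonnegative matrix*, Linear Algebra Appl. 439 (2013), 1929–1954.
8. N. Bédaride, A. Hilion, M. Lustig, *Tower power for S-adics*, arXiv:1902.04904.
9. S. Bezuglyi, J. Kwiatkowski, K. Medynets, B. Solomyak, *Finite rank Bratteli diagrams: structure of invariant measures*, Trans. Amer. Math. Soc. 365 (2013), 2637–2679.
10. A. M. Fisher, M. Talet, *Finite and infinite invariant measures for adic transformations*, arXiv:2510.13071.
11. J. Christensen, K. Thomsen, *Finite digraphs and KMS states*, arXiv:1505.04751.
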